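\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sll}{\mathfrak{sl}_2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{B\"acklund transformations of discrete projective minimal surfaces. Characterisation, permutability and transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

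\begin{document}

\maketitle

\begin{abstract}
We construct a B\"acklund transformation for all discrete projective minimal surfaces. In the case of discrete Demoulin surfaces, it reduces to the transformation of the discrete Demoulin system found by Schief and Szereszewski. The transforms are shown to be exactly the regular Weingarten transforms for which a certain projective invariant, the modulus, is constant. The existence of a single such transform forces a discrete asymptotic net to be projective minimal, so that the class of surfaces cannot be enlarged. We then prove a permutability theorem and express iterated transforms in terms of determinants. Finally, we show that the transformation is transitive on finite regions: up to a projective transformation, any two surfaces of the same type (generic, Godeaux-Rozet or Demoulin) are joined by finitely many real B\"acklund transformations.
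\end{abstract}

\section{Introduction}

Projective minimal surfaces are the critical points of the area functional of projective differential geometry \cite{Bol}. Their structure equations are integrable in the sense of soliton theory. Thus, they admit a spectral parameter and a B\"acklund transformation \cite{FS,RS}, and the associated Lie quadrics form a harmonic map \cite{BHJ,Kobayashi}. Transformations of these surfaces by means of line congruences belong to the classical literature (see \cite{Marcus,Sasaki} and references therein).

A counterpart in discrete differential geometry \cite{BS} was introduced by McCarthy and Schief \cite{MS17,MS18}, who made use of the quadrics which Huhnen-Venedey and R\"orig \cite{HR} had attached to discrete asymptotic nets. Schief and Szereszewski \cite{SS} subsequently found a canonical frame in which minimality is expressed by $\Delta_2T=\Delta_1\bar T=0$ for two functions $T$ and $\bar T$, and inserted a parameter into the frame equations. For discrete Demoulin surfaces, that is, for $T=\bar T=0$, they obtained a B\"acklund transformation of the underlying difference equations \cite[Theorem 7.1]{SS}. The integrability of the general case was deferred to later work. We are not aware that such work has appeared, or that a B\"acklund transformation is known for generic or Godeaux-Rozet discrete surfaces. Does such a transformation exist? If so, what is its geometric meaning and which surfaces does it reach? These questions are answered here.

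We start by writing the frame equations in terms of Kronecker products of $2\times2$ matrices. This leads to a B\"acklund transformation which applies to every discrete projective minimal surface, acts directly on the vertices and Lie quadrics, and preserves $T$ and $\bar T$ (Theorem \ref{main}). We then attach a number, the modulus, to each quadrilateral of a regular Weingarten transformation. It turns out that the modulus is a finite non-zero constant if and only if the surface is projective minimal and the transformation is of the above kind (Theorem \ref{converse}). This is modelled on B\"acklund's classical theorem on pseudospherical surfaces. The transformation formulae of \cite{SS} are retrieved in Section 5.

The last two sections are concerned with iteration. We establish permutability together with a superposition formula for any number of transformations (Theorem \ref{perm}), and prove that, on finite regions, the type of a surface is the only invariant of the transformation (Theorem \ref{trans}). To our knowledge, Theorems \ref{converse}, \ref{perm} and \ref{trans} are new even for discrete Demoulin surfaces.

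Several of the ideas we use are due to others. Discrete Weingarten transformations of arbitrary asymptotic nets and their permutability are treated by Doliwa \cite{Doliwa} and Nieszporski \cite{Nieszporski}, and Huhnen-Venedey and Schief \cite{HS} have extended these transformations to nets equipped with quadrics. The issue in the present paper is the preservation of minimality. Our Darboux matrix is a simple factor in the sense of Terng and Uhlenbeck \cite{TU}, who also derive permutability from the refactorisation of quadratic loops. The twisting condition which it obeys is familiar from the continuous theory \cite{BHJ,Kobayashi}. The proof of transitivity is guided by work on dressing orbits \cite{BP} and on generators of rational loop groups \cite{DFG}, although none of the results of these papers is required.

\section{Discrete projective minimal surfaces}

We adopt the notation of \cite{SS}. Subscripts $1,2$ and $\bar1,\bar2$ denote forward and backward shifts on $\Z^2$, and $\Delta_ih=h_i-h$. A \emph{discrete asymptotic net} $\Sigma$ is a lattice in $\P^3$ with planar stars, and the plane of a star is the \emph{tangent plane} at its centre. As in \cite{SS}, quadrilaterals are assumed to be non-planar and no three consecutive vertices of a coordinate polygon are collinear. A \emph{lattice of Lie quadrics} $\{Q\}$ consists of non-degenerate quadrics, one through the edges of each quadrilateral, such that neighbouring quadrics have the same tangent planes along the common edge. Unless stated otherwise, a net is understood to come with a fixed lattice of Lie quadrics.

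\subsection{Adapted frames}

The normalisation of the canonical frame of \cite{SS} involves square roots. Since our transformation is rational, it is convenient to omit this normalisation. Let $F$ be a $4\times4$ matrix whose rows $\br,\br^1,\br^2,\br^{12}$ are homogeneous coordinates of the vertices $\br,\br_1,\br_2,\br_{12}$, scaled in such a way that
\begin{equation}\label{quadric}
 Q=\br^{12}+\mu\br^1+\nu\br^2+\mu\nu\br=\big((\mu,1)\otimes(\nu,1)\big)F.
\end{equation}
If $X$ and $Y$ are the matrices with rows $\br,\br^2$ and $\br^1,\br^{12}$ respectively then planarity of the stars means that
\begin{equation}\label{block}
 X_1=\mathsf pY,\qquad Y_1=\mathsf qX+\mathsf fY
\end{equation}
with invertible diagonal matrices $\mathsf p,\mathsf q$, together with the analogous relations in the second direction. At the point $xX_1=x\mathsf pY$, the tangent planes of $Q$ and $Q_1$ are spanned by the common edge and by $x\mathsf pX$ and $x\mathsf qX$ respectively. Hence, they coincide for all $x$ if and only if $\mathsf q$ is a multiple of $\mathsf p$.

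Multiplication of $F$ on the left by $\phi\diag(\bar\gamma,1)\otimes\diag(\gamma,1)$ does not affect $Q$. We may choose $\bar\gamma_1/\bar\gamma$ so that $\mathsf p$ becomes scalar and $\gamma_2/\gamma$ so that its counterpart in the second direction does. On splitting $\mathsf f$ into a scalar and a trace-free part, we arrive at
\begin{equation}\label{GW}
 F_1=L(1)F,\qquad F_2=M(1)F,
\end{equation}
where
\begin{equation}\label{LM}
 L(\lambda)=I\otimes C+\lambda S\otimes E,\qquad M(\lambda)=\bar C\otimes I+\lambda^{-1}E\otimes\bar S
\end{equation}
and
\[
 C=\begin{pmatrix}0&p\\q&f\end{pmatrix},\quad
 S=\begin{pmatrix}g&b\\a&-g\end{pmatrix},\quad
 E=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
The matrices $\bar C,\bar S$ have the same form with barred entries. Here, $pq\bar p\bar q\neq0$, and the assumption of non-collinearity reads $ab\bar a\bar b\neq0$.

We call such a frame \emph{adapted}. The above argument also shows that every invertible solution $F$ of a system of this form defines a discrete asymptotic net with Lie quadrics \eqref{quadric}. The remaining freedom in the frame is given by an arbitrary factor $\phi$ and functions $\gamma(n_1),\bar\gamma(n_2)$. We set
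\[
 T=-\frac{\det S}{\det C},\qquad \bar T=-\frac{\det\bar S}{\det\bar C}.
\]
A change of adapted frame acts on $L(\lambda),M(\lambda)$ as a gauge transformation and multiplies $T$ and $\bar T$ by non-vanishing functions of $n_1$ and $n_2$ respectively. The canonical frames of \cite{SS} are those with $\det C=\det\bar C=1$. In view of \eqref{dets} below, any adapted frame is a (possibly imaginary) scalar multiple of a canonical one. The following definition therefore agrees with that of \cite{MS18,SS}.

\begin{definition}
The net $\Sigma$ is a \emph{discrete projective minimal surface} if $\Delta_2T=\Delta_1\bar T=0$. It is \emph{generic} if $T\bar T\neq0$, of \emph{Godeaux-Rozet} type if $T=0$ or $\bar T=0$, and of \emph{Demoulin} type if $T=\bar T=0$.
\end{definition}

\subsection{The spectral parameter}

Let
\[
 J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\otimes\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
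 N=\begin{pmatrix}0&1\\0&0\end{pmatrix}
\]
and denote by $B^*=JB^{\mathsf T}J$ the adjoint with respect to the symmetric form $J$ of signature $(2,2)$. Then, $(P\otimes R)^*=\adj P\otimes\adj R$. Accordingly, the skew-adjoint matrices make up $\sll\otimes I+I\otimes\sll$ and the trace-free self-adjoint matrices make up $\sll\otimes\sll$. We identify scalars with scalar matrices and frequently use the identities $PR+RP=\tr(PR)$ and $P^2=-\det P$ for $P,R\in\sll$. Since $CN=qE$, we have
\begin{equation}\label{factor}
 L(\lambda)=(I\otimes C)\Big(1+\frac\lambda qS\otimes N\Big),
\end{equation}
and similarly for $M$, so that
\begin{equation}\label{twist}
 L(\lambda)L(-\lambda)^*=\det C,\qquad M(\lambda)M(-\lambda)^*=\det\bar C.
\end{equation}
It is noted that the two lattice directions are interchanged by swapping the Kronecker factors and inverting $\lambda$.

For any net, we may write
\[
 L_2M-M_1L=\lambda(S_2\bar C-\bar C_1S)\otimes E+Z+\lambda^{-1}E\otimes(C_2\bar S-\bar S_1C),
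\]
where $Z$ does not depend on $\lambda$. This expression vanishes at $\lambda=1$. Its upper right and lower left entries give $p_2\bar p=\bar p_1p$ and $q_2\bar q=\bar q_1q$, whence
\begin{equation}\label{dets}
 \det C_2\det\bar C=\det\bar C_1\det C.
\end{equation}
By \eqref{twist} and \eqref{dets}, the expression also vanishes at $\lambda=-1$. Thus, $Z=0$ and
\begin{equation}\label{kappa}
 S_2\bar C=\bar C_1S+\varkappa E,\qquad \bar S_1C=C_2\bar S+\varkappa E
\end{equation}
for some function $\varkappa$. On taking determinants, we obtain the following form of the characterisation of minimality given in \cite{SS}.

\begin{theorem}\label{flat}
Any adapted frame satisfies
\begin{equation}\label{curv}
 L_2M-M_1L=\varkappa(\lambda-\lambda^{-1})E\otimes E,\qquad
 \varkappa=-\frac{\det\bar C_1\det C}{\bar p_1a}\Delta_2T=-\frac{\det\bar C_1\det C}{p_2\bar a}\Delta_1\bar T.
\end{equation}
In particular, $\Sigma$ is projective minimal if and only if $\varkappa=0$.
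\end{theorem}

\section{A B\"acklund transformation}

\subsection{A linear system}

Let $m\in\R\setminus\{0,1\}$ and let $k$ be either of its (real or imaginary) square roots. For real matrices
\[
 U=\begin{pmatrix}u^0&u^+\\u^-&-u^0\end{pmatrix},\qquad V=\begin{pmatrix}v^0&v^+\\v^-&-v^0\end{pmatrix},
\]
we put $\cU=U\otimes I$, $\cV=I\otimes V$ and $\Phi=\cU-k^{-1}\cV$, and consider the system
\begin{equation}\label{Phi}
 \Phi_1=L(k)\Phi L(-k)^{-1},\qquad \Phi_2=M(k)\Phi M(-k)^{-1}.
\end{equation}
By \eqref{factor}, the first equation states that $(I\otimes C)^{-1}\Phi_1(I\otimes C)$ is equal to
\[
 \Big(1+\frac kqS\otimes N\Big)\Phi\Big(1+\frac kqS\otimes N\Big)
 =\Phi+\frac kq\tr(SU)\,I\otimes N-\frac{v^-}qS\otimes I-\frac{kv^-}{2q^2}\tr(S^2)\,I\otimes N,
\]
where we have used $NV+VN=v^-$ and $NVN=v^-N$. Hence, \eqref{Phi} is equivalent to the real linear system
\begin{align}
 U_1&=U-\frac{v^-}{q}S,& C^{-1}V_1C&=V-\frac{m}{2q}\tr\big(S(U+U_1)\big)N,\label{lin1}\\
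 V_2&=V-\frac{u^-}{\bar q}\bar S,& \bar C^{-1}U_2\bar C&=U-\frac{1}{2m\bar q}\tr\big(\bar S(V+V_2)\big)N,\label{lin2}
\end{align}
which does not depend on the choice of $k$. If $\Sigma$ is projective minimal then this system is compatible by Theorem \ref{flat}, and a solution is determined by its value at one site. Moreover, the identities
\begin{equation}\label{detid}
 \det\Big(U-\frac{v^-}qS\Big)=\det U+\frac{v^-}{2q}\tr\Big(S\Big(2U-\frac{v^-}qS\Big)\Big),\qquad \det(V-tN)=\det V+tv^-
\end{equation}
and their counterparts show that $\det V-m\det U$ is a first integral.

\begin{definition}
A solution of \eqref{lin1}, \eqref{lin2} is \emph{null} if $\det V=m\det U$. A null solution is \emph{regular} if $\det U$, $u^\pm$, $v^\pm$, $u^0\pm v^0$ and the off-diagonal entries of $U_1SU^{-1}$ and $V_2\bar SV^{-1}$ vanish nowhere.
\end{definition}

\subsection{The transformation of the frame}

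We can now state the extension of the B\"acklund transformation to the whole class of discrete projective minimal surfaces.

\begin{theorem}\label{main}
Let $\Sigma$ be a discrete projective minimal surface with adapted frame $F$ and let $m\in\R\setminus\{0,1\}$. Then, almost all null solutions of \eqref{lin1}, \eqref{lin2} are regular. For any regular null solution,
\begin{equation}\label{BT}
 F'=(\cU+\cV)F=\begin{pmatrix}u^0+v^0&v^+&u^+&0\\v^-&u^0-v^0&0&u^+\\u^-&0&v^0-u^0&v^+\\0&u^-&v^-&-u^0-v^0\end{pmatrix}F
\end{equation}
is an adapted frame of a discrete projective minimal surface $\Sigma'$ with
\begin{equation}\label{coeff}
 C'=V_1CV^{-1},\quad S'=U_1SU^{-1},\quad \bar C'=U_2\bar CU^{-1},\quad \bar S'=V_2\bar SV^{-1}.
\end{equation}
Furthermore, $T'=T$ and $\bar T'=\bar T$, so that generic, Godeaux-Rozet and Demoulin surfaces are mapped to surfaces of the same kind.
\end{theorem}

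\begin{proof}
We set $\rho=-\det U$, so that $\cU^2=\rho$ and $\cV^2=m\rho$, and introduce the \emph{Darboux matrix}
\begin{equation}\label{D}
 D(\lambda)=\lambda\cU+\cV,\qquad D(\lambda)^{-1}=\frac{\lambda\cU-\cV}{\rho(\lambda^2-m)}.
\end{equation}
Let $L'=D_1LD^{-1}$ and $M'=D_2MD^{-1}$. At either root $\lambda=k$ of $\lambda^2-m$, the numerator of $L'$ is
\[
 kD_1(k)L(k)\Phi=kD_1(k)\Phi_1L(-k)=(m\cU_1^2-\cV_1^2)L(-k)=0.
\]
Thus, $L'$ has no finite poles and is a polynomial of degree one. Evaluation at $\lambda=0$ and $\lambda=\infty$ yields $L'=I\otimes C'+\lambda S'\otimes E$ with $C',S'$ given by \eqref{coeff}. If we write the second equation of \eqref{lin1} as $V_1C=C(V-tN)$ then
\[
 C'=C-tqEV^{-1},\qquad S'=USU^{-1}-\frac{v^-}qS^2U^{-1}.
\]
Hence, the invertible matrix $C'$ has the same first row $(0,p)$ as $C$, and $S'$ is trace-free because $S^2$ is scalar. This shows that $L'$ is of the form \eqref{LM}. By symmetry, so is $M'$, with $\bar p'=\bar p$. The matrix $F'=D(1)F$ is invertible since $m\neq1$. It satisfies $F'_1=L'(1)F'$ and $F'_2=M'(1)F'$, and $a'b'\bar a'\bar b'\neq0$ by regularity. It is therefore an adapted frame. Since $\det V/\det U$ is constant, \eqref{coeff} gives $T'=T$ and $\bar T'=\bar T$, so that $\Sigma'$ is projective minimal.

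It remains to examine regularity. Evaluation at any given site identifies the null solutions linearly with the irreducible cone $\det V=m\det U$ in $\R^6$. Each condition at that site requires a polynomial not to vanish, and none of these polynomials vanishes identically on the complexified cone. This is evident for $\det U$ and the linear forms. For the remaining four, we take $U=\diag(1,-1)$ and $V=kU$, in which case the entries in question are $-a,-b,-\bar a,-\bar b$. Thus, only countably many subsets of measure zero are excluded.
\end{proof}

We refer to $\Sigma'$, equipped with the Lie quadrics defined by $F'$, as a \emph{B\"acklund transform} of $\Sigma$ with parameter $m$. Its vertices are given by
\[
 \br'=(u^0+v^0)\br+v^+\br^1+u^+\br^2.
\]

\section{Geometric characterisation}

\subsection{The modulus of a Weingarten transformation}

In this section, $\Sigma$ is an arbitrary discrete asymptotic net with Lie quadrics $\{Q\}$ and adapted frame $F$. A second discrete asymptotic net $\Sigma'$, for which no quadrics need be given, is a \emph{Weingarten transform} of $\Sigma$ if each vertex of either net lies in the corresponding tangent plane of the other \cite{Doliwa,Nieszporski}. We call it \emph{regular} if no vertex $\br'$ lies on an extended edge or diagonal of a quadrilateral of $\Sigma$ containing $\br$.

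Let the rows of $F'$ represent the vertices of a quadrilateral of a regular Weingarten transform and put $B=F'F^{-1}J$. The Weingarten property says that $B$ and $B^{-1}$ have zero diagonals, and regularity says that all other entries of $B$ are non-zero. Up to a common factor, there is exactly one way to scale the rows of $F'$ so that $B_{i0}=-B_{0i}$ for $i=1,2,3$, where rows and columns are numbered from $0$. The principal minor with indices $0,i,j$ is then $-B_{0i}B_{0j}(B_{ij}+B_{ji})$. It vanishes because $B^{-1}$ has zero diagonal, and hence $B$ is skew-symmetric. This is the classical fact that two mutually inscribed (M\"obius) tetrahedra correspond in a null polarity. Since $BJ$ is skew-adjoint, we conclude that
\begin{equation}\label{W}
 F'=(U\otimes I+I\otimes V)F
\end{equation}
for a pair $U,V\in\sll$ which is unique up to a common factor. The relation $(\cU+\cV)(\cU-\cV)=\det V-\det U$ shows that $\det V\neq\det U$. A change of adapted frame merely conjugates $U$ and $V$.

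\begin{definition}
The \emph{modulus} of a regular Weingarten transformation on a quadrilateral of $\Sigma$ is the projective invariant $\det V/\det U\in(\R\cup\{\infty\})\setminus\{1\}$.
\end{definition}

In geometric terms, $\cU+\cV$ is the product of the polarity of $Q$ and the null polarity which sends the four tangent planes of $\Sigma$ to the four vertices of $\Sigma'$. If the modulus $m$ is finite and non-zero then the eigenvalues of this collineation are proportional to $\pm1\pm\sqrt m$.

\subsection{Weingarten transformations of constant modulus}

\begin{theorem}\label{converse}
Let $m\in\R\setminus\{0,1\}$. A net $\Sigma'$ is a regular Weingarten transform of $\Sigma$ of constant modulus $m$ if and only if $\Sigma$ is projective minimal and $\Sigma'$ is a B\"acklund transform of $\Sigma$ with parameter $m$. In particular, a discrete asymptotic net admits such a transform if and only if it is projective minimal, and there is then a four-parameter family of them for each $m$.
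\end{theorem}

\begin{proof}
The matrix in \eqref{BT} and its inverse, which is a multiple of $\cU-\cV$, have zero antidiagonals, and their other entries do not vanish. Thus, a B\"acklund transform is a regular Weingarten transform of modulus $m$.

Conversely, let $\Sigma'$ be such a transform and choose $(U,V)$ in \eqref{W} on each quadrilateral. In the notation of \eqref{block}, we have $X_1=pY$, $Y_1=qX+(f+S)Y$ and
\[
 Y'=v^-X+(U-v^0)Y,\qquad X'_1=v_1^+qX+\big[p(U_1+v^0_1)+v^+_1(f+S)\big]Y.
\]
The rows of $X'_1$ and $Y'$ represent the same two vertices, so that $X'_1=\Lambda Y'$ for an invertible diagonal matrix $\Lambda$. The coefficients of $X$ show that $\Lambda$ is scalar. As far as this pair of quadrilaterals is concerned, we may rescale $(U_1,V_1)$ so that $\Lambda=p$. Then,
\[
 v_1^+q=pv^-,\qquad pU_1+v_1^+S=pU,\qquad pv_1^0+v_1^+f=-pv^0.
\]
The first two relations give $U_1=U-(v^-/q)S$. The first and third state that $V_1C-CV$ has zero first row. Consequently, the trace-free matrix $C^{-1}V_1C-V$ has zero second row and equals $-tN$ for some $t$. Since the modulus is $m$ on both quadrilaterals and $v^-\neq0$, the identities \eqref{detid} yield $t=m\tr(S(U+U_1))/2q$. Hence, \eqref{lin1} holds up to a common factor in $(U_1,V_1)$. By symmetry, both equations \eqref{Phi} hold up to scalar factors.

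Comparison of the two resulting expressions for $\Phi_{12}$ shows that $\mathcal H(k)\Phi\mathcal H(-k)^{-1}$ is proportional to $\Phi$, where $\mathcal H=(M_1L)^{-1}L_2M$. Now, $M_1L(N\otimes N)=q\bar q_1E\otimes E$, so that \eqref{curv} gives
\[
 \mathcal H(\pm k)=1\pm\delta N\otimes N,\qquad \delta=\frac{\varkappa(k-k^{-1})}{q\bar q_1}.
\]
Accordingly,
\[
 \mathcal H(k)\Phi\mathcal H(-k)^{-1}=\Phi+\delta\big(u^-I\otimes N-k^{-1}v^-N\otimes I\big).
\]
This operation does not alter $u^-\neq0$, so that the factor of proportionality is $1$ and $\delta=0$. Since $m\neq1$, we obtain $\varkappa=0$, and $\Sigma$ is projective minimal. The system \eqref{lin1}, \eqref{lin2} is therefore compatible. Its solution which agrees with $(U,V)$ at one site is proportional to $(U,V)$ everywhere. This solution is null and generates $\Sigma'$. It is regular because the Weingarten transformation is regular and $\Sigma'$ has no three consecutive collinear vertices.

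Finally, $\Sigma'$ determines the solution up to a constant factor. The transforms are thus parametrised by almost all points of a quadric in $\P^5$.
\end{proof}

The proof applies equally to nets defined on a rectangle in $\Z^2$. It shows that B\"acklund transformations do not depend on the choice of adapted frame. Since $F$ is proportional to $(\cU-\cV)F'$, it also shows that $\Sigma$, with its original Lie quadrics, is a B\"acklund transform of $\Sigma'$ with the same parameter.

\section{Discrete Demoulin surfaces}

We now relate Theorem \ref{main} to \cite[Theorem 7.1]{SS}. Let $F$ be the canonical frame of a discrete Demoulin surface described by a solution $\mathsf H,\mathsf K,\mathsf A,\mathsf Q$ of the discrete Demoulin system of \cite{SS}, in which $\mathsf H,\mathsf K\neq1$. In this section, we put $\mu=(g/b)_{\bar1}$ and $\nu=(\bar g/\bar b)_{\bar2}$. These are the quantities $-\kappa\xi$ and $-\bar\kappa\xi$ of \cite[Section 6.2]{SS}, and the expressions given there for the coefficients of the canonical frame imply that
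\begin{equation}\label{HK}
 \mathsf H=\frac{\nu}{\nu_2},\quad \mathsf K=\frac{\mu}{\mu_1},\quad
 \mathsf A=\frac{(\mu-\mu_1)b}{p\nu_1},\quad \mathsf Q=\frac{(\nu-\nu_2)\bar b}{\bar p\mu_2}.
\end{equation}
The right-hand sides are unchanged if $F$ is multiplied by a scalar function, and may therefore also be applied to $F'$. The bivectors on which the transformation of \cite{SS} is based become
\[
 \tilde{\boldsymbol\varphi}=\tfrac12(\br\wedge\br^{12}+\br^1\wedge\br^2)+\nu\,\br\wedge\br^2,\qquad
 \tilde{\boldsymbol\psi}=\tfrac12(\br\wedge\br^{12}-\br^1\wedge\br^2)+\mu\,\br\wedge\br^1.
\]
By \eqref{twist} and \eqref{Phi}, $\Phi J=F(k)BF(k)^{\mathsf T}$ for a constant skew-symmetric matrix $B$, where $F(k)$ is the frame with spectral parameter $k$. Thus, the entries of $\Phi J$ are the values of one linear form on the exterior products of the rows of $F(k)$. The values of this form on $\tilde{\boldsymbol\varphi},\tilde{\boldsymbol\psi}$ constitute a scalar solution of the linear system of \cite[Section 7]{SS} with parameter $\lambda_\circ=k$, namely
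\begin{equation}\label{phipsi}
 \varphi=-k^{-1}(v^0-\nu v^+),\qquad \psi=u^0-\mu u^+.
\end{equation}

Let $x=(\mu,1)$. Since $T=0$, we have $x_1S=0$ and $xS=b(\mu-\mu_1)x_1$, so that $x_1U_1=x_1U$. The first relation \eqref{kappa}, shifted backwards in $n_1$, shows that $x_2\bar C=(\bar q/\mu)x$. By \eqref{lin2}, $U_2\bar C$ and $\bar CU$ have the same first column. It follows that
\begin{equation}\label{psis}
 \psi_1=u^0-\mu_1u^+,\qquad \psi_2=-u^0-u^-/\mu,\qquad xU=-(\mu\psi_2,\psi).
\end{equation}
Hence, $U$ is in linear bijection with $(\psi,\psi_1,\psi_2)$, and likewise $V$ with $(\varphi,\varphi_1,\varphi_2)$. Over the complex numbers, every scalar solution is therefore of the form \eqref{phipsi}. Moreover,
\[
 -\det U=\psi^2-\frac{\mathsf K}{\mathsf K-1}\Delta_1\psi\Delta_2\psi,\qquad
 -\frac{\det V}m=\varphi^2-\frac{\mathsf H}{\mathsf H-1}\Delta_1\varphi\Delta_2\varphi,
\]
so that the constraint imposed in \cite[Theorem 7.1]{SS} is the null condition.

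Since $S^2=0$, we have $S'=USU^{-1}=U^{-1}SU$. The left kernel of this matrix is spanned by $x_1U=x_1U_1$, whence $x'=-xU/\psi$. On using \eqref{psis} and evaluating the second component of $x'S'=-xSU/\psi$, we find that
\[
 \mu'=\frac{\psi_2}{\psi}\mu,\qquad b'(\mu'-\mu_1')=\frac{\psi_1}{\psi}b(\mu-\mu_1).
\]
By symmetry, $\nu'=(\varphi_1/\varphi)\nu$ and $\bar b'(\nu'-\nu_2')=(\varphi_2/\varphi)\bar b(\nu-\nu_2)$. Recalling that $p'=p$ and $\bar p'=\bar p$, we may insert these relations into \eqref{HK} to obtain the following result.

\begin{theorem}
For discrete Demoulin surfaces, the transformation \eqref{BT} induces the B\"acklund transformation of Schief and Szereszewski with $\lambda_\circ^2=m$, that is,
\[
 \mathsf H'=\frac{\varphi_1\varphi_2}{\varphi_{12}\varphi}\mathsf H,\quad
 \mathsf K'=\frac{\psi_1\psi_2}{\psi_{12}\psi}\mathsf K,\quad
 \mathsf A'=\frac{\varphi_1\psi_1}{\varphi_{11}\psi}\mathsf A,\quad
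 \mathsf Q'=\frac{\psi_2\varphi_2}{\psi_{22}\varphi}\mathsf Q.
\]
\end{theorem}

\section{Permutability}

We return to an arbitrary discrete projective minimal surface $\Sigma$. Let $(U^i,V^i)$, $i=1,\dots,\ell$, be null solutions of \eqref{lin1}, \eqref{lin2} with distinct parameters $m^{(i)}\in\R\setminus\{0,1\}$. There is a unique matrix $\Gamma$ such that, for all $i$ and $j$,
\begin{equation}\label{Gamma}
 \tr(U^iU^j)=\Gamma^{ij}+\Gamma^{ji},\qquad \tr(V^iV^j)=m^{(i)}\Gamma^{ij}+m^{(j)}\Gamma^{ji}.
\end{equation}
Explicitly,
\[
 \Gamma^{ii}=-\det U^i,\qquad \Gamma^{ij}=\frac{m^{(j)}\tr(U^iU^j)-\tr(V^iV^j)}{m^{(j)}-m^{(i)}},\quad i\neq j.
\]

Suppose that the first solution is regular, with Darboux matrix $D$ and transform $\Sigma'$. If $k^2=m^{(j)}$ and $j\neq1$ then $D(k)\Phi^jD(-k)^{-1}$ satisfies the system \eqref{Phi} of $\Sigma'$, because $L'=D_1LD^{-1}$ and $M'=D_2MD^{-1}$. Writing $\cU=\cU^1$, $\cV=\cV^1$, $m=m^{(1)}$ and $\rho=\Gamma^{11}$, we have $D(-k)^{-1}=D(k)/(\rho(m-k^2))$ and
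\begin{align*}
 D(k)\,\cU^jD(k)&=\rho(m-k^2)\cU^j+\tr(U^1U^j)(k^2\cU+k\cV),\\
 D(k)\,\cV^jD(k)&=\rho(k^2-m)\cV^j+\tr(V^1V^j)(k\cU+\cV).
\end{align*}
Thus, the new solution is
\begin{equation}\label{carry}
 U^{j\prime}=U^j-\theta^jU^1,\qquad V^{j\prime}=-(V^j-\theta^jV^1),\qquad \theta^j=\frac{\Gamma^{1j}}{\Gamma^{11}}.
\end{equation}
By \eqref{Gamma}, for $i,j\neq1$,
\begin{align*}
 \tr(U^{i\prime}U^{j\prime})&=\tr(U^iU^j)-\Gamma^{i1}\theta^j-\Gamma^{j1}\theta^i,\\
 \tr(V^{i\prime}V^{j\prime})&=\tr(V^iV^j)-m^{(i)}\Gamma^{i1}\theta^j-m^{(j)}\Gamma^{j1}\theta^i.
\end{align*}
Hence, the new solutions are null and their matrix is the Schur complement
\begin{equation}\label{schur}
 \Gamma'^{\,ij}=\Gamma^{ij}-\frac{\Gamma^{i1}\Gamma^{1j}}{\Gamma^{11}}.
\end{equation}

\begin{theorem}\label{perm}
For almost all choices of the null solutions $(U^i,V^i)$, the associated B\"acklund transformations may be applied successively in any order, the remaining solutions being carried along by \eqref{carry}. The surface obtained from any subset of the solutions, together with its Lie quadrics, does not depend on the order. If $\tau^j$ is the leading principal minor of $\Gamma$ of order $j$ and $\tau^0=1$ then the $\ell$-fold transform has the adapted frame
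\[
 (\hat U^\ell\otimes I+I\otimes\hat V^\ell)\cdots(\hat U^1\otimes I+I\otimes\hat V^1)F,
\]
where, with the determinant being expanded along the last row,
\[
 \big(\hat U^j,(-1)^{j-1}\hat V^j\big)=\frac1{\tau^{j-1}}
 \begin{vmatrix}\Gamma^{11}&\cdots&\Gamma^{1j}\\ \vdots&&\vdots\\ \Gamma^{j-1,1}&\cdots&\Gamma^{j-1,j}\\ (U^1,V^1)&\cdots&(U^j,V^j)\end{vmatrix},\qquad
 \det\hat U^j=-\frac{\tau^j}{\tau^{j-1}}.
\]
\end{theorem}

\begin{proof}
The map \eqref{carry} is a linear bijection between the null solutions of $\Sigma$ and those of $\Sigma'$. By Theorem \ref{main} and Fubini's theorem, all steps in all orders are therefore regular for almost all choices. The product of the Darboux matrices for the first two solutions is
\[
 (\lambda\cU^{2\prime}+\cV^{2\prime})(\lambda\cU^1+\cV^1)=(\lambda\cU^2-\cV^2)(\lambda\cU^1+\cV^1)-\Gamma^{12}(\lambda^2-m^{(1)}).
\]
The sum of this expression and the one with the labels $1$ and $2$ interchanged is
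\[
 \lambda^2\tr(U^1U^2)-\tr(V^1V^2)-\Gamma^{12}(\lambda^2-m^{(1)})-\Gamma^{21}(\lambda^2-m^{(2)}),
\]
which vanishes by \eqref{Gamma}. Thus, the two products differ only in sign. They give the same surface and Lie quadrics, the same matrices $L,M$ and the same images of the other solutions $\Phi^j$. Since adjacent transpositions generate all permutations, the order is irrelevant. Finally, \eqref{carry} and \eqref{schur} constitute one step of Gaussian elimination on the columns of $\Gamma$ bordered by the row of solutions, followed by a change of the sign of $V$. Iteration gives the determinant formulae.
\end{proof}

\section{Transitivity}

It remains to determine which surfaces may be reached by iteration. By \eqref{coeff}, $S'_1S'=U_{11}S_1SU^{-1}$, so that the ranks in the following definition are invariant.

\begin{definition}
A discrete projective minimal surface is of \emph{type} $(s,\bar s)\in\{1,2\}^2$ if, at all sites, $\rank S=\rank S_1S=s$ and $\rank\bar S=\rank\bar S_2\bar S=\bar s$.
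\end{definition}

Type $(2,2)$ comprises all generic surfaces. The types $(1,2)$ and $(2,1)$ consist of Godeaux-Rozet surfaces and the type $(1,1)$ consists of Demoulin surfaces. For $s=1$, the condition on $S_1S$ means that $(g/b)_1\neq g/b$. In the Demoulin case, this is the assumption $\mathsf K\neq1$ which is implicit in \cite{SS}.

We first show that two surfaces of the same type are formally gauge equivalent along the coordinate axes. The formal gauge matrices are then approximated by products of Darboux matrices. Throughout, $d\geq2$ is a fixed integer.

\subsection{Formal equivalence along the axes}

Let $\cO=\R[[\lambda^{-1}]]$. We call $h\in GL_4(\cO)$ \emph{twisted} if $h(\lambda)h(-\lambda)^*$ is scalar and $h(\infty)$ is a Kronecker product. Twisted elements of $GL_4(\R[[\lambda]])$ are defined in the same way, with $h(0)$ in place of $h(\infty)$.

\begin{lemma}\label{formal}
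If $\Sigma$ and $\tilde\Sigma$ are of the same type then there exist $h\in GL_4(\cO)$ at the sites $(n,0)$ and $\bar h\in GL_4(\R[[\lambda]])$ at the sites $(0,n)$, $0\leq n\leq d$, which are twisted at the origin and satisfy
\[
 h_1L=\tilde Lh,\qquad \bar h_2M=\tilde M\bar h.
\]
\end{lemma}

\begin{proof}
By symmetry, it suffices to construct $h$. We label the sites on the first axis by $n$, and equip column vectors with the Hermitian form $(\xi|\eta)=\xi(-\lambda)^{\mathsf T}J\eta(\lambda)$. By \eqref{twist},
\[
 (L\xi|L\eta)=\det C\,(\xi|\eta),\qquad L^{-1}=I\otimes C^{-1}+\frac{\lambda}{\det C}S\otimes(I-E).
\]
Let $\Xi(0)$ and $\Theta(d)$ be constant $4\times s$ matrices whose columns are bases of the images of $S(-1)\otimes E$ and $S(d)\otimes(I-E)$ respectively, and define
\[
 \Xi(n+1)=\lambda^{-1}L(n)\Xi(n),\qquad \Theta(n)=\lambda^{-1}L(n)^{-1}\Theta(n+1).
\]
These matrices have entries in $\cO$. Both $S_1S$ and its adjugate $SS_1$ have rank $s$. By induction, the columns of $\Xi(n)$ and $\Theta(n)$ at $\lambda=\infty$ are therefore bases of
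\[
 \im S(n-1)\otimes\tbinom01\quad\text{and}\quad\im S(n)\otimes\tbinom10.
\]
These two subspaces are isotropic, and $J$ pairs them non-degenerately. For $s=1$, this holds because $\im S(n)=\ker S(n)\neq\im S(n-1)$. Hence, $(\Theta|\Xi)\in GL_s(\cO)$ for all $n$. Moreover, $(\Xi|\Xi)=(\Theta|\Theta)=0$, since these relations hold at $n=0$ and $n=d$ respectively and are propagated by $L$. On multiplying all $\Xi(n)$ on the right by one element of $GL_s(\cO)$, we may assume that $(\Theta|\Xi)=1$ at $n=0$.

If $s=2$ then we put $G=(\Theta,\Xi)$ and $\Lambda=\diag(\lambda^{-1},\lambda^{-1},\lambda,\lambda)$.

If $s=1$ then $\cO^4$ is the direct sum of the span of $\Theta,\Xi$ and its orthogonal complement $\cK(n)$, which is free of rank $2$. For $\xi\in\cK(n)$, the vector $\xi(\infty)$ is orthogonal to the image of $(S\otimes E)^*=-S\otimes(I-E)$ and hence annihilated by $S\otimes E$. Thus, $L\xi$ has entries in $\cO$ and belongs to $\cK(n+1)$. The same argument applies to $L^{-1}$, so that $L$ maps $\cK(n)$ onto $\cK(n+1)$. At $\lambda=\infty$, the form on $\cK(0)$ has signature $(1,1)$. Since $(\xi|\xi)$ is always even in $\lambda$ and even series with positive constant term have even square roots, the Gram-Schmidt process yields a basis $\xi,\eta$ of $\cK(0)$ with Gram matrix $\diag(1,-1)$. We propagate this basis by $L$ and put $G=(\Theta,\xi,\eta,\Xi)$ and $\Lambda=\diag(\lambda^{-1},1,1,\lambda)$.

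In both cases, $G\in GL_4(\cO)$ and $LG=G_1\Lambda$, while $\Lambda$ and the Gram matrix of $G$ at $n=0$ depend only on $s$. If $\tilde G$ is the corresponding matrix for $\tilde\Sigma$ then $h=\tilde GG^{-1}$ satisfies $h_1L=\tilde Lh$, and $h(\lambda)h(-\lambda)^*=1$ at the origin. There, $h(\infty)$ is an isometry of $J$, and it is a Kronecker product provided that its determinant is $1$. For $s=2$, this is the case because it preserves the isotropic plane $\R^2\otimes\binom01$. For $s=1$, it may be arranged by changing the sign of $\xi$.
\end{proof}

\subsection{Products of Darboux matrices}

Let $\cJ$ be the finite-dimensional real Lie group of pairs $(h,\bar h)$ of twisted matrices over $\cO/(\lambda^{-2d})$ and $\R[[\lambda]]/(\lambda^{2d})$, each taken modulo invertible scalar series. Its Lie algebra consists of pairs of truncated series whose even coefficients lie in $\sll\otimes I+I\otimes\sll$ and whose odd coefficients lie in $\sll\otimes\sll$.

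By a \emph{constant} we mean an invertible Kronecker product $c=P\otimes R$. By a \emph{simple factor} we mean a matrix $D=\lambda\cU+\cV$ for which $\det U$ and $\det V$ are distinct and non-zero. They define the elements $(c,c)$ and $(\lambda^{-1}D,D)$ of $\cJ$.

\begin{lemma}\label{jets}
Let $\Sigma$ be a discrete projective minimal surface. Then, almost every element of $\cJ$ is of the form $c\,\Pi$, where $c$ is a constant and $\Pi$ is the value at the origin of the product of the Darboux matrices of a finite sequence of B\"acklund transformations starting from $\Sigma$.
\end{lemma}

\begin{proof}
We consider words $cD^\ell\cdots D^1$ in a constant and simple factors. The inverse of $D$ in $\cJ$ is the simple factor $\check D=\lambda\cU-\cV$, and conjugation by constants preserves simple factors. Hence, the values of all words form a subgroup $\cJ'$ of $\cJ$.

Any variation of a simple factor satisfies, modulo scalars,
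\[
 \rho(\lambda^2-m)D^{-1}\delta D\equiv\tfrac12\lambda^2[U,\delta U]\otimes I+\lambda(U\otimes\delta V-\delta U\otimes V)-\tfrac12I\otimes[V,\delta V].
\]
We fix $m>1$ and let $U,V$ range over all matrices with $\det V=m\det U<0$. The variations $\delta U=0$, $\delta V=V$ span $\lambda(\lambda^2-m)^{-1}\sll\otimes\sll$. On adding arbitrary variations of $U$ and $V$, we also obtain $\lambda^2(\lambda^2-m)^{-1}\sll\otimes I$ and $(\lambda^2-m)^{-1}I\otimes\sll$. The coefficients in the two expansions
\[
 \frac1{\lambda^2-m}=\sum_{j\geq0}m^j\lambda^{-2j-2},\qquad \frac1{\lambda^2-m}=-\sum_{j\geq0}m^{-j-1}\lambda^{2j}
\]
are, up to sign, distinct powers of $m$ and hence linearly independent functions of $m$. As $m$ varies, the functions $\lambda/(\lambda^2-m)$ therefore span all pairs of odd truncated series. Together with $1$, the functions $1/(\lambda^2-m)$ span all pairs of even ones, and so do the functions $\lambda^2/(\lambda^2-m)$. Accordingly, there exist finitely many simple factors $D^1,\dots,D^j$ whose variations, together with those of the constants, span the Lie algebra of $\cJ$. The map which sends a word to its value is then a submersion at the word
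\[
 w=1\cdot\check D^jD^j\cdots\check D^1D^1,
\]
whose value is the identity. Thus, $\cJ'$ contains the identity component of $\cJ$.

Evaluation at $\lambda=\infty$ and $\lambda=0$ maps $\cJ$ onto $PGL_2(\R)^4$. The kernel is connected, as may be seen by rescaling $\lambda^{-1}$ in $h$ and $\lambda$ in $\bar h$. The images of simple factors and constants are $(U,I,I,V)$ and $(P,R,P,R)$, and their products realise all sixteen combinations of signs of the determinants. Hence, $\cJ'=\cJ$.

Any element of $\cJ$ is therefore the value of a word $cD^\ell\cdots D^1$. It is also the value of the word $cwD^\ell\cdots D^1$, at which the evaluation map is a submersion. On the other hand, by Theorem \ref{main} and Fubini's theorem, almost every sequence of simple factors of a given length consists of the values at the origin of successive regular null solutions, starting from $\Sigma$. Since a submersion is locally a projection, each element of $\cJ$ has a neighbourhood in which almost every element is of the required form. Countably many such neighbourhoods cover $\cJ$.
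\end{proof}

\subsection{Surfaces of the same type}

\begin{theorem}\label{trans}
Let $\Sigma$ and $\tilde\Sigma$ be discrete projective minimal surfaces of the same type. Then, on any finite rectangle in $\Z^2$, a finite sequence of real B\"acklund transformations maps $\Sigma$ and its Lie quadrics to a projective image of $\tilde\Sigma$ and its Lie quadrics.
\end{theorem}

\begin{proof}
We may assume that the quadrilaterals of the rectangle are labelled by sites with $0<n_1,n_2<d$. Let $h,\bar h$ be as in Lemma \ref{formal}. Their values at the origin define an element $\mathsf h\in\cJ$. By Lemma \ref{jets}, almost every element of $\cJ$ is of the form $c'\Pi$ for a sequence of transformations of $\Sigma$, and almost every element is of the form $c''\tilde\Pi\mathsf h$ for a sequence of transformations of $\tilde\Sigma$. Some element is of both forms, so that
\begin{equation}\label{match}
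 \tilde\Pi\,\mathsf h\,\Pi^{-1}=c
\end{equation}
in $\cJ$ for a constant $c$. Let $\Sigma'$ and $\tilde\Sigma'$ be the final surfaces of the two sequences. We now regard $\Pi$ and $\tilde\Pi$ as functions on $\Z^2$, and extend $c$ from the origin to $\Z^2$ by means of the compatible system
\begin{equation}\label{c}
 c_1=\tilde L'c\,L'^{-1},\qquad c_2=\tilde M'c\,M'^{-1}.
\end{equation}
We claim that $c$ is independent of $\lambda$ for $0\leq n_1,n_2\leq d$.

On the first axis, $e=\tilde\Pi h\Pi^{-1}$ also satisfies the first equation \eqref{c}. Any Darboux matrix divided by $\lambda$ belongs to $GL_4(\cO)$. Hence, by \eqref{match}, we may multiply $e$ by a scalar Laurent series which does not depend on the site so that $e\in GL_4(\cO)$ for $0\leq n_1\leq d$ and $e-c=O(\lambda^{-2d})$ at the origin. Since $\tilde L'$ and $L'^{-1}$ are polynomials of degree one, $c(n_1,0)$ is a polynomial in $\lambda$ which differs from $e$ by $O(\lambda^{2n_1-2d})$. For $n_1\leq d$, it is therefore bounded at infinity and thus independent of $\lambda$. The same argument at $\lambda=0$ applies to the second axis. If $c_1$ and $c_2$ are independent of $\lambda$ then \eqref{c} shows that $c_{12}$ is a polynomial in both $\lambda$ and $\lambda^{-1}$. The claim follows by induction.

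Evaluation of the two equations \eqref{c} at $\lambda=0$ and $\lambda=\infty$ respectively now shows that $c=P\otimes R$ on the whole square. The coefficient of $\lambda$ in $c_1L'=\tilde L'c$ gives
\[
 P_1S'\otimes R_1E=\tilde S'P\otimes ER.
\]
Hence, $R_1E$ and $ER$ are proportional, and both are multiples of $E$. It follows that $R$ is diagonal for $0<n_1<d$. Similarly, $P$ is diagonal for $0<n_2<d$. Moreover, \eqref{c} at $\lambda=1$ implies that $\tilde F'=cF'B$ for a fixed invertible matrix $B$. On the rectangle, $\tilde\Sigma'$ and its Lie quadrics are therefore the images of $\Sigma'$ and its Lie quadrics under the projective transformation $B$.

As observed after Theorem \ref{converse}, B\"acklund transformations are projectively invariant, independent of the frame and reversible. The first sequence, followed by the reverse of the image of the second under $B^{-1}$, is thus the required sequence.
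\end{proof}

In conclusion, we note that the seed $\Sigma$ in Theorem \ref{trans} may be chosen freely within its type. Up to a projective transformation, every finite piece of a generic discrete projective minimal surface is therefore an iterated B\"acklund transform of any one prescribed generic surface. The number of steps which the proof provides depends on the rectangle, and no assertion is made about the whole lattice $\Z^2$.

\end{document}
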